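\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ppi}{\boldsymbol\pi}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Sobolev extensions and the interface perimeter]{Sobolev extensions and the interface perimeter\\ in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

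\begin{document}

\begin{abstract}
We characterize the open $W^{1,1}$-extension sets of a general metric measure space by means of sets of finite perimeter, with no assumption on the measure of the boundary. The condition is that sets extend boundedly without creating perimeter at the interface between the open set and its complement. For the larger space $W^{1,1}_w$, the interface perimeter has to be absolutely continuous. In both cases the best constants for sets and for functions agree, and the condition can be relaxed up to a sharp threshold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about recognizing Sobolev extension sets from the way their subsets of finite perimeter extend. The ambient space $(\X,\sfd,\mm)$ is complete and separable, and the Borel measure $\mm$ is finite on bounded sets. Neither doubling nor a Poincar\'e inequality is assumed. An open set $\Omega\subset\X$ is an \emph{extension set} for a function space if there is a constant $C\ge1$ such that every $u$ in that space over $\Omega$ is the restriction of a function $v$ in the same space over $\X$ with $\|v\|\le C\|u\|$. The infimum of these $C$ is the \emph{best constant}. The extension need not be linear, and each norm is the sum of the $L^1$-norm and the first order term.

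Burago and Maz'ya \cite{BuMa} showed that in $\mathbb R^n$ the extendability of $BV$-functions can be tested on sets. This was carried over to doubling spaces with a Poincar\'e inequality (PI-spaces) in \cite{BaMo}, and to general spaces in \cite{CKR}. For $W^{1,1}$ more is needed, as the slit disk shows. Garc\'ia-Bravo and Rajala \cite{GR22} found the right condition for bounded Euclidean domains: the extension should be \emph{strong}, meaning that its variation measure vanishes on $\partial\Omega$.

In a metric measure space there are two different Sobolev spaces to consider. The space $W^{1,1}$ is defined by weak upper gradients, and it agrees with the Newtonian space by \cite{AILP}. The space $W^{1,1}_w$ consists of the $BV$-functions $u$ with $|Du|\ll\mm$. Write $(W^{1,1})$ and $(W^{1,1}_w)$ for the corresponding extension properties, and (s-Per) and (s-BV) for the strong extension properties of sets and of $BV$-functions.

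\begin{theorem}[Caputo, Koivu and Rajala {\cite[Theorems 1.5 and 1.6]{CKR}}]\label{thm:CKR}
For a bounded open set $\Omega\subset\X$,
\[
(\text{\rm s-Per})\Longleftrightarrow(\text{\rm s-BV})\Longrightarrow(W^{1,1})\Longrightarrow(W^{1,1}_w).
\]
If $\mm(\partial\Omega)=0$, the four properties are equivalent.
\end{theorem}

In PI-spaces the boundary of an extension domain is automatically negligible, see \cite{HKT,CKLR}. In general it is not, and the examples in \cite[Section 4.3]{CKR} show that neither of the one-way implications can then be reversed. The later papers \cite{CKLR,GR26} treat closed sets and planar sets. To our knowledge, neither Sobolev extension property has been characterized by sets of finite perimeter when $\mm(\partial\Omega)>0$. We give such a characterization for both properties and for every open set.

A large boundary may carry perimeter that belongs to the complement $S:=\X\setminus\Omega$, and there is no reason to forbid this part. Let $|Dv|_\Omega$ be the variation of $v\in BV(\X)$ in $\Omega$, and let $|Dv|_S$ be its variation computed in the space $(\X,\sfd,\mm\res S)$. We define the \emph{interface measure} $I_v$ by
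\begin{equation}\label{eq:interface}
|Dv|=|Dv|_\Omega+|Dv|_S+I_v .
\end{equation}
It is a nonnegative measure, and $I_v\le|Dv|\res\partial\Omega$. For a set $E$ we call $I_E:=I_{\chi_E}$ its \emph{interface perimeter}. Thus $I_E=0$ says that the perimeter of $E$ is the sum of its intrinsic perimeters in $\Omega$ and in $S$. Consider the following properties of $\Omega$.
\begin{itemize}
\item[] (0-BV) There is $C\ge1$ such that every $u\in BV(\Omega)$ has an extension $v\in BV(\X)$ with $\|v\|_{BV(\X)}\le C\|u\|_{BV(\Omega)}$ and $I_v=0$.
\item[] (0-Per) The same holds with $u$ and $v$ characteristic functions of sets.
\item[] (ac-BV), (ac-Per) The two properties above, with $I_v\ll\mm$ in place of $I_v=0$.
\end{itemize}

\begin{theorem}\label{thm:main}
For every open set $\Omega\subset\X$,
\begin{gather*}
(\text{\rm 0-Per})\Longleftrightarrow(\text{\rm 0-BV})\Longleftrightarrow(W^{1,1}),\\
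(\text{\rm ac-Per})\Longleftrightarrow(\text{\rm ac-BV})\Longleftrightarrow(W^{1,1}_w).
\end{gather*}
In each line the three properties have the same best constant.
\end{theorem}

The conditions improve themselves: it is enough that the unwanted part of the interface perimeter stays below a fixed threshold.

\begin{theorem}\label{thm:threshold}
Let $\Omega\subset\X$ be open, $C\ge1$ and $0\le\theta<1$. Suppose that every $\chi_F\in BV(\Omega)$ has an extension $\chi_E$ with
\[
\|\chi_E\|_{BV(\X)}\le C\|\chi_F\|_{BV(\Omega)}\qquad\text{and}\qquad I_E(\X)\le\theta\|\chi_F\|_{BV(\Omega)}.
\]
Then $\Omega$ is a $W^{1,1}$-extension set. If the second inequality is assumed only for the singular part of $I_E$ with respect to $\mm$, then $\Omega$ is a $W^{1,1}_w$-extension set. Both statements fail for $\theta=1$.
\end{theorem}

For $W^{1,1}$ there is also an exact formula. For $0<t\le1$ put $\mm_t:=\mm\res\Omega+t\,\mm\res S$. Let $\kappa(t)\in[1,\infty]$ be the best constant for the extension of sets of finite perimeter from $\Omega$ in the space $(\X,\sfd,\mm_t)$, with no condition at the boundary.

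\begin{theorem}\label{thm:formula}
Let $\Omega\subset\X$ be open and let $C_\Omega\in[1,\infty]$ be its best $W^{1,1}$-extension constant. Then
\[
\min\{\kappa(t),2\}=\min\{1+t(C_\Omega-1),2\}\qquad\text{for all }0<t\le1.
\]
In particular, $\Omega$ is a $W^{1,1}$-extension set if and only if $\kappa(t)<2$ for some $t$.
\end{theorem}

For $t=1$ this says that an open $BV$-extension set with best constant less than $2$ is a $W^{1,1}$-extension set with the same best constant. The number $2$ is optimal, see Example \ref{ex:circle}. For strong extensions we obtain the following refinement of Theorem \ref{thm:CKR}.

\begin{corollary}\label{cor:strong}
Let $\Omega\subset\X$ be open, and suppose that almost every curve contained in $S$ has zero length in $\partial\Omega$. This holds, for instance, if $\partial\Omega$ is purely $1$-unrectifiable or $\mm$-negligible. Then {\rm(s-Per)}, {\rm(s-BV)} and $(W^{1,1})$ are equivalent and have the same best constant. If $\mm(\partial\Omega)=0$, then $(W^{1,1}_w)$ can be added to this list.
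\end{corollary}

Theorem \ref{thm:main} is false for closed sets, see Example \ref{ex:closed}, and we do not characterize closed extension sets. The method does show that a closed $W^{1,1}$-extension set is a $W^{1,1}_w$-extension set (Proposition \ref{prop:closed}). This adds an implication to those in \cite[Proposition 3.4]{CKLR}.

We take two tools from \cite{CKR}, in sharpened form: the passage from sets to functions by the coarea formula and Mazur's lemma, and a smoothing that preserves boundary values. Two further ideas replace the assumption $\mm(\partial\Omega)=0$. First, a curvewise version of that assumption holds for every open $BV$-extension set: for almost every curve $\gamma$, the boundary of $\gamma^{-1}(\Omega)$ carries no length (Proposition \ref{prop:length}). Hence Sobolev functions have no interface measure. Second, if the interface measure of an extension is small, then Lipschitz approximations taken with respect to $\mm_t$ have little gradient in $\Omega$ near $\partial\Omega$. They give Sobolev functions that are extensions up to a small error, and we remove the error by iteration, as in the proof of the open mapping theorem.

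\section{Preliminaries and notation}

Functions are understood as Borel representatives. We write $B(A,r)$ for the open $r$-neighborhood of $A$, $\nu\res A$ for the restriction of a measure $\nu$ to $A$, and $\nu^s$ for the singular part of $\nu$ with respect to $\mm$. The slope of $f$ is $\lip f(x):=\limsup_{y\to x}|f(y)-f(x)|/\sfd(x,y)$, taken to be zero at isolated points.

A \emph{test plan} on an open set $U$ is a Borel probability measure $\ppi$ on $C([0,1],U)$ with two properties. The essential supremum $\Lip(\ppi)$ of the Lipschitz constants of the curves is finite, and there is $C$ such that the law of $\gamma_s$ is at most $C\mm$ for every $s\in[0,1]$. The least such $C$ is denoted by ${\sf C}(\ppi)$. A property holds for \emph{almost every curve} (in $U$) if it holds $\ppi$-a.e.\ for every test plan $\ppi$ (on $U$). By Fubini's theorem, almost every curve spends zero time in a given $\mm$-null set.

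\subsection{BV functions}

\begin{definition}[Total variation]
Let $\mu$ be a boundedly finite Borel measure, $U$ an open set and $v\in L^1(U,\mu)$. Then
\[
|Dv|_\mu(U):=\inf\Big\{\liminf_n\int_U\lip v_n\dd\mu:\ v_n\in\Lip_{\rm loc}(U),\ v_n\to v\text{ in }L^1(U,\mu)\Big\}.
\]
\end{definition}

This set function extends to a Borel measure \cite{Mir,ADM}, and we omit the subscript when $\mu=\mm$. If $A$ is open or closed, $|Du|_A$ denotes the restriction of $|Du|_{\mm\res A}$ to $A$. For open $A$ this is $|Du|\res A$. For closed $A$ it is all of $|Du|_{\mm\res A}$. The space $BV(A)$ consists of the functions for which
\[
\|u\|_{BV(A)}:=\|u\|_{L^1(A)}+|Du|_A(A)
\]
is finite. The first three facts below are standard, see \cite{Mir,ADM} and \cite[Section 2]{CKR}.
\begin{enumerate}
\item[(B1)] The measure $|Dv|_\mu$ is subadditive and absolutely homogeneous in $v$, and it does not increase under truncation. On an open set it depends only on the restrictions of $v$ and $\mu$ to that set. For locally Lipschitz $f$ we have $|Df|_\mu\le(\lip f)\mu$.
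\item[(B2)] The variation on an open set is lower semicontinuous under $L^1$-convergence. By exhaustion with bounded open sets, it is also lower semicontinuous under bounded a.e.\ convergence to an integrable function. The space $BV(\X)$ is complete, and $|D\sum_jv_j|\le\sum_j|Dv_j|$ for absolutely convergent series.
\item[(B3)] (Coarea formula) For every Borel set $B$,
\[
|Dv|_\mu(B)=\int_0^\infty\big(|D\chi_{\{v>s\}}|_\mu(B)+|D\chi_{\{v<-s\}}|_\mu(B)\big)\dd s.
\]
\item[(B4)] For $a,b\ge0$ we have $|Dv|_{a\mu+b\nu}\ge a|Dv|_\mu+b|Dv|_\nu$.
\end{enumerate}
For (B4) with $a,b>0$, note that a sequence admissible for $a\mu+b\nu$ is admissible for both $\mu$ and $\nu$. The case $ab=0$ is immediate. We also need the description of the variation by curves.

\begin{theorem}[Ambrosio and Di Marino {\cite[Theorem 1.1]{ADM}}]\label{thm:ADM}
Let $v\in BV(\X)$. Then $v\circ\gamma\in BV(0,1)$ for almost every curve $\gamma$. Moreover, $|Dv|$ is the least finite Borel measure $\nu$ such that
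\begin{equation}\label{eq:ADM}
\int|D(v\circ\gamma)|\big(\gamma^{-1}(B)\big)\dd\ppi(\gamma)\le{\sf C}(\ppi)\Lip(\ppi)\,\nu(B)
\end{equation}
for all test plans $\ppi$ and all Borel sets $B\subset\X$.
\end{theorem}

\subsection{Sobolev functions}

For $A$ open or closed, $W^{1,1}_w(A)$ is the subspace of $BV(A)$ defined by $|Du|_A\ll\mm$.

\begin{definition}[The space $W^{1,1}$]
Let $U$ be open. A function $v\in L^1(U)$ belongs to $W^{1,1}(U)$ if it has a \emph{weak upper gradient}, that is, a nonnegative $\rho\in L^1(U)$ such that
\[
|v(\gamma_1)-v(\gamma_0)|\le\int_0^1\rho(\gamma_s)|\dot\gamma_s|\dd s\qquad\text{for almost every curve $\gamma$ in }U.
\]
The minimal such function is denoted by $\rho_v$, and $\|v\|_{W^{1,1}(U)}:=\int_U(|v|+\rho_v)\dd\mm$. For closed $A$, the space $W^{1,1}(A)$ is the Sobolev space of $(\X,\sfd,\mm\res A)$.
\end{definition}

An equivalent requirement on $\rho$ is the following. For almost every curve, $v\circ\gamma$ agrees a.e.\ and at the endpoints with an absolutely continuous function whose derivative is bounded in modulus by $\rho(\gamma_s)|\dot\gamma_s|$; see \cite{AILP} and \cite[Section 2.2]{CKR}. We use the resulting standard rules: $\rho_f\le\lip f$ for locally Lipschitz $f$, the Leibniz inequality $\rho_{\psi v}\le|\psi|\rho_v+\Lip(\psi)|v|$ for bounded Lipschitz $\psi$, and $\rho_{\sum v_j}\le\sum\rho_{v_j}$ for absolutely convergent series. We record the usual locality properties with a short proof.

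\begin{lemma}\label{lem:local}
Let $U\subset\X$ be open.
\begin{enumerate}
\item[i)] If $U=U_1\cup U_2$ with $U_1,U_2$ open, and $\rho$ is a weak upper gradient of $v$ on $U_1$ and on $U_2$, then it is one on $U$.
\item[ii)] If $V\subset U$ is open and $v\in W^{1,1}(U)$, then $\rho_{v|_V}=\rho_v$ a.e.\ on $V$.
\item[iii)] $W^{1,1}(U)\subset BV(U)$, and $|Dv|\le\rho_v\mm$ on $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) For $n\in\mathbb N$ and $\sigma\in\{1,2\}^n$, consider the open set of curves with $\gamma([\frac{i-1}n,\frac in])\subset U_{\sigma_i}$ for all $i$. These countably many sets cover $C([0,1],U)$. Conditioning a test plan on one of them and restricting the curves to the $i$-th interval gives a test plan on $U_{\sigma_i}$. Now add the $n$ resulting inequalities.

ii) Clearly $\rho_{v|_V}\le\rho_v$. For the converse apply i) with $U_1=V$ and $U_2=U\cap B(\X\setminus V,\delta)$ to the function equal to $\rho_v$ on $U_2$ and to $\rho_{v|_V}$ elsewhere. Then let $\delta\to0$.

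iii) For $U=\X$ the inclusion is in \cite[Section 8]{ADM}, and the inequality holds because $\nu=\rho_v\mm$ satisfies \eqref{eq:ADM}. In general, take a Lipschitz cut-off $\psi$ that vanishes on $B(\X\setminus U,\delta)$ and equals $1$ outside $B(\X\setminus U,2\delta)$. Then $\psi v\in W^{1,1}(\X)$ by i). Apply the first case to $\psi v$, use ii), and let $\delta\to0$.
\end{proof}

\subsection{The interface measure and extension properties}

From now on $\Omega$ is open and $S=\X\setminus\Omega$. We assume $S\neq\emptyset$, since otherwise there is nothing to prove. By (B4) we have $|Dv|_S\le|Dv|\res S$, and by (B1) the two measures agree on the interior of $S$. So \eqref{eq:interface} does define a nonnegative measure $I_v\le|Dv|\res\partial\Omega$.

The properties (s-BV) and (s-Per) are obtained from (0-BV) and (0-Per) by replacing $I_v=0$ with $|Dv|(\partial\Omega)=0$. The sets to be extended always satisfy $\chi_F\in BV(\Omega)$, so they have finite measure.

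For $A$ open or closed and $0<t\le1$ we write
\[
\mm_t:=\mm\res A+t\,\mm\res(\X\setminus A),\qquad|Dv|_t:=|Dv|_{\mm_t},\qquad\|v\|_t:=\int|v|\dd\mm_t+|Dv|_t(\X).
\]
By (B4), $t|Dv|\le|Dv|_t\le|Dv|$ and $|Dv|_A\le|Dv|_t$. We let $\kappa(t)$ be the infimum of the $C\ge1$ such that every $\chi_F\in BV(A)$ has an extension $\chi_E$ with $\|\chi_E\|_t\le C\|\chi_F\|_{BV(A)}$. Unless stated otherwise, $A=\Omega$. In this case (B4), applied to $\mm=\mm_t+(1-t)\,\mm\res S$, gives the basic inequalities
\begin{equation}\label{eq:basic}
|Dv|_t\le|Dv|_\Omega+t|Dv|_S+I_v,\qquad\|v\|_t\le\|v\|_{BV(\Omega)}+t\|v\|_{BV(S)}+I_v(\X).
\end{equation}

\begin{remark}\label{rem:levels}
Suppose that $v\in BV(\X)$ extends $\chi_F\in BV(A)$. Then so does $\chi_{\{v>s\}}$ for every $s\in(0,1)$. By (B3) and Cavalieri's formula, $\|\chi_{\{v>s\}}\|_t\le\|v\|_t$ for a set of $s\in(0,1)$ of positive measure. The coarea formula passes to $I_v$ by subtraction. Hence, if $I_v=0$ or $|Dv|(\partial\Omega)=0$, the same is true for almost every level set. In particular (0-BV) implies (0-Per), and (s-BV) implies (s-Per), with no change of constant.
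\end{remark}

\section{Extensions of sets and extensions of BV functions}

We first pass from sets to functions for a general norm on $BV(\X)$. We then locate the interface measure along curves.

\subsection{From level sets to functions}

The proof of the next lemma follows that of \cite[Proposition 3.4]{CKR}.

\begin{lemma}\label{lem:coarea}
Let $A$ be open or closed, and let $\Phi$ be an equivalent norm on $BV(\X)$ such that
\begin{enumerate}
\item[a)] $\Phi(\min\{v^+,1\})\le\Phi(v)$;
\item[b)] $\Phi(v)\le\liminf_n\Phi(v_n)$ whenever $v_n,v\in BV(\X)$ take values in $[0,1]$ and $v_n\to v$ a.e.
\end{enumerate}
For $u\in L^1(A)$ let $q(u)\in[0,\infty]$ be the infimum of $\Phi(v)$ over the extensions $v\in BV(\X)$ of $u$.
\begin{enumerate}
\item[i)] If $u_n,u\in L^1(A)$ take values in $[0,1]$ and $u_n\to u$ a.e., then $q(u)\le\liminf_nq(u_n)$.
\item[ii)] For every $u\in L^1(A)$ the integrand below is Borel, and
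\[
q(u)\le\int_0^\infty\big(q(\chi_{\{u>s\}})+q(\chi_{\{u<-s\}})\big)\dd s.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $\ell>\liminf_nq(u_n)$. Along a subsequence there are extensions $v_n$ of $u_n$ with $\Phi(v_n)<\ell$, and by a) we may take $0\le v_n\le1$. They are bounded in $L^2$ of a finite measure equivalent to $\mm$. By weak compactness and Mazur's lemma, there are convex combinations $w_n$ of $\{v_k:k\ge n\}$ that converge a.e.\ to a function $v$. This function extends $u$. Since $\Phi(w_n)<\ell$, Fatou's lemma and (B2) give $v\in BV(\X)$, and b) gives $\Phi(v)\le\ell$.

ii) Put $h(s):=q(\chi_{\{u>s\}})$ for $s>0$. By i), $h$ is lower semicontinuous at every $s$ with $\mm(\{u=s\})=0$. This excludes only countably many $s$, so $h$ is Borel.

Assume first that $0\le u\le1$. For $j=0,\dots,n-1$ choose $s_j\in(\frac jn,\frac{j+1}n)$ at which $h$ is at most its mean over that interval. The function $u_n:=\frac1n\sum_j\chi_{\{u>s_j\}}$ satisfies $|u_n-u|\le\frac1n$ and $q(u_n)\le\int_0^1h$. By i), $q(u)\le\int_0^1h$.

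In general, write
\[
u=\sum_{k\ge0}\min\{(u-k)^+,1\}-\sum_{k\ge0}\min\{(-u-k)^+,1\}.
\]
The functional $q$ is even, and it is countably subadditive because $BV(\X)$ is complete. The claim follows from the first case.
\end{proof}

Taking $\Phi=\|\cdot\|_t$ and using (B3) and Remark \ref{rem:levels}, we recover \cite[Proposition 3.4]{CKR} for $\mm_t$.

\begin{corollary}\label{cor:kappa}
The number $\kappa(t)$ is also the infimum of the $C\ge1$ such that every $u\in BV(A)$ has an extension $v$ with $\|v\|_t\le C\|u\|_{BV(A)}$.
\end{corollary}

\subsection{The interface along curves}

For a curve $\gamma$ define its set of \emph{crossing times}
\[
T_\gamma:=(0,1)\cap\gamma^{-1}(S)\cap\overline{\gamma^{-1}(\Omega)} .
\]
This is the boundary of $\gamma^{-1}(\Omega)$ in $(0,1)$. The closure can be tested at rational times, so $\{(\gamma,s):s\in T_\gamma\}$ is a Borel set.

\begin{proposition}\label{prop:length}
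If $\Omega$ is a $BV$-extension set, then $\int_{T_\gamma}|\dot\gamma_s|\dd s=0$ for almost every curve $\gamma$.
\end{proposition}

\begin{proof}
Let $C$ be an extension constant and $\ppi$ a test plan. We claim that every Lipschitz function $g$ with bounded support satisfies
\begin{equation}\label{eq:crossing}
\int\!\!\int_{T_\gamma}|(g\circ\gamma)'|\dd s\dd\ppi(\gamma)\le{\sf C}(\ppi)\Lip(\ppi)\,C\,\|g\|_{BV(\Omega)}.
\end{equation}
Let $v$ extend $g|_\Omega$ with $\|v\|_{BV(\X)}\le C\|g\|_{BV(\Omega)}$. For $\ppi$-a.e.\ $\gamma$, the right-continuous representative $w$ of $v\circ\gamma\in BV(0,1)$ equals $g\circ\gamma$ a.e., hence everywhere, on the open set $(0,1)\cap\gamma^{-1}(\Omega)$. Every point of $T_\gamma$ is an accumulation point of this set. So $w'=(g\circ\gamma)'$ at every point of $T_\gamma$ where both derivatives exist, that is, a.e.\ on $T_\gamma$. Consequently
\[
\int_{T_\gamma}|(g\circ\gamma)'|\dd s\le\int_0^1|w'|\dd s\le|D(v\circ\gamma)|(0,1),
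\]
and \eqref{eq:crossing} follows from Theorem \ref{thm:ADM}.

Now fix a $1$-Lipschitz function $f$, a point $x_0$, and $R,\delta>0$. Let $\psi\colon\X\to[0,1]$ be Lipschitz, equal to $1$ on $B(S,\delta)\cap B(x_0,R)$ and zero outside $B(S,2\delta)\cap B(x_0,R+1)$. Consider the zigzag functions
\[
g_n:=\psi\cdot\operatorname{dist}\big(f,\tfrac1n\mathbb Z\big).
\]
They satisfy $|g_n|\le\psi/n$ and $\lip g_n\le\psi+(\lip\psi)/n$. Moreover, $|(g_n\circ\gamma)'|=|(f\circ\gamma)'|$ a.e.\ on $\gamma^{-1}(B(S,\delta)\cap B(x_0,R))$. Indeed, this is clear where $f\circ\gamma\notin\frac1{2n}\mathbb Z$, and both derivatives vanish a.e.\ on the remaining set. Applying \eqref{eq:crossing} to $g_n$ and letting $n\to\infty$, we get
\[
\int\!\!\int_{T_\gamma\cap\gamma^{-1}(B(x_0,R))}|(f\circ\gamma)'|\dd s\dd\ppi\le{\sf C}(\ppi)\Lip(\ppi)\,C\,\mm\big(\Omega\cap B(S,2\delta)\cap B(x_0,R+1)\big).
\]
The right-hand side tends to zero with $\delta$, because $S$ is closed. As $R$ is arbitrary, $(f\circ\gamma)'=0$ a.e.\ on $T_\gamma$ for $\ppi$-a.e.\ $\gamma$.

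Apply this to $f_j=\sfd(\cdot,x_j)$, where $(x_j)$ is dense in $\X$. The result follows because $|\dot\gamma|=\sup_j|(f_j\circ\gamma)'|$ a.e., see the proof of \cite[Theorem 1.1.2]{AGS}.
\end{proof}

\begin{lemma}\label{lem:curves}
Let $v\in BV(\X)$ and let $N\subset S$ be Borel. If $|D(v\circ\gamma)|(T_\gamma\cap\gamma^{-1}(N))=0$ for almost every curve, then $I_v(N)=0$.
\end{lemma}

\begin{proof}
Fix a test plan $\ppi$ and a Borel set $B\subset N$. For $1\le i\le n$ let $J_{n,i}:=(\frac{i-1}n,\frac in)$, and let $\Gamma_{n,i}$ be the closed set of curves with $\gamma(\overline{J_{n,i}})\subset S$.

Suppose that $p:=\ppi(\Gamma_{n,i})>0$. Condition $\ppi$ on $\Gamma_{n,i}$, restrict the curves to $\overline{J_{n,i}}$, and reparametrize them affinely on $[0,1]$. The result is a test plan $\ppi'$ of the space $(\X,\sfd,\mm\res S)$, with ${\sf C}(\ppi')\le{\sf C}(\ppi)/p$ and $\Lip(\ppi')\le\Lip(\ppi)/n$. Theorem \ref{thm:ADM} in that space gives
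\[
\int_{\Gamma_{n,i}}|D(v\circ\gamma)|\big(J_{n,i}\cap\gamma^{-1}(B)\big)\dd\ppi\le\frac1n\,{\sf C}(\ppi)\Lip(\ppi)\,|Dv|_S(B).
\]
This inequality is trivial if $p=0$.

Let $s\in(0,1)\cap\gamma^{-1}(B)\setminus T_\gamma$. Then $\gamma$ stays in $S$ near $s$, and $s$ is of the form $i/n$ for at most one prime $n$. So for every large prime $n$ there is $i$ with $s\in J_{n,i}$ and $\gamma\in\Gamma_{n,i}$. Sum the inequalities over $i$ and let $n\to\infty$ through the primes. By Fatou's lemma and the hypothesis,
\[
\int|D(v\circ\gamma)|\big(\gamma^{-1}(B)\big)\dd\ppi\le{\sf C}(\ppi)\Lip(\ppi)\,|Dv|_S(B).
\]
Thus $\nu:=|Dv|\res(\X\setminus N)+|Dv|_S\res N$ satisfies \eqref{eq:ADM}. By minimality, $|Dv|(N)\le|Dv|_S(N)$.
\end{proof}

\begin{proposition}\label{prop:interface}
\leavevmode
\begin{enumerate}
\item[i)] If $\Omega$ is a $BV$-extension set, then $I_v=0$ for every $v\in W^{1,1}(\X)$.
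\item[ii)] Suppose that $v\in BV(\X)$ extends $\chi_F\in BV(\Omega)$ and $|Dv|\res S\ll\mm$. If $0<s<1$ and $E:=\{v>s\}$ has finite perimeter, then $I_E\ll\mm$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) For almost every curve, $|D(v\circ\gamma)|(T_\gamma)\le\int_{T_\gamma}\rho_v(\gamma_s)|\dot\gamma_s|\dd s=0$ by Proposition \ref{prop:length}. Apply Lemma \ref{lem:curves} with $N=S$.

ii) Let $N\subset S$ be a Borel $\mm$-null set. Then $|Dv|(N)=0$, so \eqref{eq:ADM} gives $|D(v\circ\gamma)|(\gamma^{-1}(N))=0$ for almost every curve. Also, for almost every curve, $v\circ\gamma\in\{0,1\}$ a.e.\ on $\gamma^{-1}(\Omega)$. Fix such a curve and let $\tau\in T_\gamma\cap\gamma^{-1}(N)$.

The function $v\circ\gamma$ has no jump at $\tau$, so it has an essential limit there. This limit is $0$ or $1$, since every neighborhood of $\tau$ meets the open set $\gamma^{-1}(\Omega)$. Hence $\chi_E\circ\gamma$ is a.e.\ constant near $\tau$. Therefore $T_\gamma\cap\gamma^{-1}(N)$ does not meet the support of $|D(\chi_E\circ\gamma)|$, and Lemma \ref{lem:curves} gives $I_E(N)=0$.
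\end{proof}

\section{Sobolev extensions and extensions of sets}

\subsection{Smoothing}

We need the smoothing of \cite[Proposition 4.1]{CKR} with constant one. The construction is the classical one of \cite{AG}; for PI-spaces compare \cite{LLW}.

\begin{proposition}\label{prop:smoothing}
Let $U\subset\X$ be open, $v\in BV(U)$ and $\eta>0$. There is $z\in BV(\X)$, vanishing outside $U$, such that $v+z$ is locally Lipschitz on $U$ and
\[
\|z\|_{L^1(\X)}\le\eta,\qquad|Dz|(\X\setminus U)=0,\qquad\int_U\lip(v+z)\dd\mm\le|Dv|(U)+\eta.
\]
\end{proposition}

\begin{proof}
For $U=\X$ this follows from the definition of the variation. Otherwise put $\zeta_0:=0$ and, for $i\ge1$,
\[
\zeta_i:=\min\{1,(2^i\sfd(\cdot,\X\setminus U)-1)^+\},\qquad\varphi_i:=\zeta_i-\zeta_{i-1},\qquad L_i:=\Lip(\varphi_i).
\]
The $\varphi_i$ form a locally finite partition of unity on $U$, and $\varphi_i=0$ on $B(\X\setminus U,2^{-i})$.

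Take $v_n\in\Lip_{\rm loc}(U)$ with $v_n\to v$ in $L^1(U)$ and $\int_U\lip v_n\dd\mm\to|Dv|(U)$. For every open $V\subset U$ we have $\liminf_n\int_V\lip v_n\dd\mm\ge|Dv|(V)$. Hence the portmanteau theorem gives $\int\varphi_i\lip v_n\dd\mm\to\int\varphi_i\dd|Dv|$. Choose $f_i$ among the $v_n$ so that
\[
(1+L_i)\|f_i-v\|_{L^1(U)}\le2^{-i-1}\eta,\qquad\int\varphi_i\lip f_i\dd\mm\le\int\varphi_i\dd|Dv|+2^{-i-1}\eta.
\]
Let $z_i:=\varphi_i(f_i-v)$, extended by zero, and $z:=\sum_iz_i$. Then $\|z\|_{L^1(\X)}\le\eta$, and $f:=v+z=\sum_i\varphi_if_i$ is locally Lipschitz on $U$. For a constant $a$ we have $f-a=\sum_i\varphi_i(f_i-a)$. Taking $a=v(x)$ gives
\[
\lip f(x)\le\sum_i\big(\varphi_i(x)\lip f_i(x)+L_i|f_i(x)-v(x)|\big),
\]
and integration gives the bound on the slope.

Finally, $z_i$ is the $L^1$-limit of the locally Lipschitz functions $\varphi_i(f_i-v_n)$. Thus
\[
|Dz_i|(\X)\le2\int\varphi_i\dd|Dv|+2^{-i}\eta,
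\]
and $\sum_iz_i$ converges absolutely in $BV(\X)$. Each $z_i$ vanishes on a neighborhood of $\X\setminus U$, so $|Dz|(\X\setminus U)=0$ by (B2).
\end{proof}

Smoothing with respect to $\mm_t$ removes a chosen part of the singular variation, at the cost of a controlled change on $A$.

\begin{lemma}\label{lem:remove}
Let $A$ be open or closed, $v\in BV(\X)$, and let $N$ be a Borel set with $|Dv|_A(N)=0$. For $0<t\le1$ and $\eta>0$ there is $g\in BV(\X)$ with $|Dg|^s\le|Dv|^s\res(\X\setminus N)$ and
\begin{align*}
\|g-v\|_{BV(A)}&\le|Dv|_t(N)+\eta,\\
\|g\|_{BV(\X)}&\le\|v\|_{BV(\X)}-|Dv|(N)+t^{-1}|Dv|_t(N)+\eta.
\end{align*}
\end{lemma}

\begin{proof}
Let $\varepsilon:=\eta/4$, and choose an open set $U\supset N$ with $|Dv|(U\setminus N)\le t\varepsilon$. Apply Proposition \ref{prop:smoothing} in $(\X,\sfd,\mm_t)$ with parameter $t\varepsilon$, and put $g:=v+z$. Then $\|z\|_{L^1(\mm)}\le\varepsilon$, $|Dz|(\X\setminus U)=0$, and
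\begin{equation}\label{eq:slope}
\int_U\lip g\dd\mm_t\le|Dv|_t(N)+2t\varepsilon.
\end{equation}
We have $|Dg|=|Dv|$ on $\X\setminus U$ and $|Dg|\le(\lip g)\mm$ on $U$. This gives the claim about $|Dg|^s$. Together with \eqref{eq:slope} and $\mm\le t^{-1}\mm_t$, it also gives the bound on $\|g\|_{BV(\X)}$. Finally $|Dv|_A(U)\le\varepsilon$, so
\[
\|z\|_{BV(A)}\le\varepsilon+|Dv|_A(U)+\int_{U\cap A}\lip g\dd\mm\le|Dv|_t(N)+4\varepsilon.\qedhere
\]
\end{proof}

\subsection{Main propositions}

We start with the necessity of the conditions.

\begin{proposition}\label{prop:necessary}
Let $1\le C<C'$.
\begin{enumerate}
\item[i)] If $(W^{1,1}_w)$ holds with constant $C$, then every $u\in BV(\Omega)$ has an extension $v$ with $\|v\|_{BV(\X)}\le C'\|u\|_{BV(\Omega)}$ and $|Dv|\res S\ll\mm$. Moreover, {\rm(ac-BV)} and {\rm(ac-Per)} hold with constant $C'$.
\item[ii)] If $(W^{1,1})$ holds with constant $C$, then {\rm(0-BV)} and {\rm(0-Per)} hold with constant $C'$.
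\end{enumerate}
\end{proposition}

\begin{proof}
We use the construction of \cite[Proposition 4.3]{CKR}. Let $0\ne u\in BV(\Omega)$, and take $z$ from Proposition \ref{prop:smoothing} with $U=\Omega$. In either Sobolev space over $\Omega$, the norm of $u+z$ is at most $\|u\|_{BV(\Omega)}+2\eta$. Let $\tilde v$ be a Sobolev extension of $u+z$ with constant $C$. Subtracting from its norm the part that lies in $\Omega$, we get
\[
\int_S|\tilde v|\dd\mm+|D\tilde v|(S)\le(C-1)\big(\|u\|_{BV(\Omega)}+2\eta\big).
\]
In the case of $W^{1,1}$ this uses Lemma \ref{lem:local} ii) and iii). The function $v:=\tilde v-z$ extends $u$, and
\begin{equation}\label{eq:onS}
v=\tilde v\ \text{ on }S,\qquad|Dv|\res S=|D\tilde v|\res S,\qquad I_v=I_{\tilde v}.
\end{equation}
For small $\eta$ we therefore have $\|v\|_{BV(\X)}\le C'\|u\|_{BV(\Omega)}$. In particular, $\Omega$ is a $BV$-extension set.

In case i) we have $I_v\le|Dv|\res S\ll\mm$, which gives (ac-BV). Then (ac-Per) follows from Remark \ref{rem:levels} and Proposition \ref{prop:interface} ii). In case ii), Proposition \ref{prop:interface} i) gives $I_v=I_{\tilde v}=0$. This is (0-BV), and (0-Per) follows from Remark \ref{rem:levels}.
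\end{proof}

The next two propositions give sufficiency.

\begin{proposition}\label{prop:W11}
If $\kappa(t)<2$, then $\Omega$ is a $W^{1,1}$-extension set and $C_\Omega\le1+(\kappa(t)-1)/t$.
\end{proposition}

\begin{proof}
Fix $\theta$ with $\kappa(t)-1<\theta<1$.

\emph{Step 1.} We show that for every $u\in W^{1,1}(\Omega)$ and $\eta>0$ there is $g\in W^{1,1}(\X)$ with
\begin{equation}\label{eq:step}
\|u-g\|_{W^{1,1}(\Omega)}+t\int_S(|g|+\rho_g)\dd\mm\le\theta\|u\|_{W^{1,1}(\Omega)}+\eta.
\end{equation}
By Corollary \ref{cor:kappa}, $u$ has an extension $v$ with $\|v\|_t\le(1+\theta)\|u\|_{BV(\Omega)}$. Since $|Dv|_t=|Du|$ on $\Omega$,
\[
t\int_S|v|\dd\mm+|Dv|_t(S)\le\theta\|u\|_{BV(\Omega)}\le\theta\|u\|_{W^{1,1}(\Omega)}.
\]
Choose $\delta>0$ so that $U:=B(S,3\delta)$ satisfies $\int_{U\cap\Omega}\rho_u\dd\mm\le\eta/3$. Then $|Dv|_t(U)\le|Dv|_t(S)+\eta/3$. Take $f_n\in\Lip_{\rm loc}(U)$ with $f_n\to v$ in $L^1(U)$ and $\int_U\lip f_n\dd\mm_t\to|Dv|_t(U)$.

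Let $\varphi\colon\X\to[0,1]$ be Lipschitz, equal to $1$ on $B(S,\delta)$ and zero outside $B(S,2\delta)$. Put
\[
g_n:=\varphi f_n+(1-\varphi)u,
\]
with both terms extended by zero. By Lemma \ref{lem:local} i) and the Leibniz inequality, $g_n\in W^{1,1}(\X)$. Near $S$ we have $g_n=f_n$, and on $\Omega$ we have $u-g_n=\varphi(u-f_n)$. Hence, for $g=g_n$, the left-hand side of \eqref{eq:step} is at most
\[
(1+\Lip(\varphi))\|u-f_n\|_{L^1(U\cap\Omega)}+\int_{U\cap\Omega}\rho_u\dd\mm+\int_U\lip f_n\dd\mm_t+t\int_S|f_n|\dd\mm.
\]
The limit of this expression is at most $\theta\|u\|_{W^{1,1}(\Omega)}+2\eta/3$. So \eqref{eq:step} holds for large $n$.

\emph{Step 2.} Let $u_0:=u$. Given $u_j$, let $h_j$ be the function provided by Step 1 for $u_j$ and $2^{-j-1}\eta$, and put $u_{j+1}:=u_j-h_j|_\Omega$. The numbers $a_j:=\|u_j\|_{W^{1,1}(\Omega)}$ and $b_j:=\int_S(|h_j|+\rho_{h_j})\dd\mm$ satisfy
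\[
a_{j+1}+tb_j\le\theta a_j+2^{-j-1}\eta.
\]
Summing over $0\le j\le k$ and letting $k\to\infty$ gives
\[
(1-\theta)\sum_{j\ge1}a_j+t\sum_{j\ge0}b_j\le\theta a_0+\eta.
\]
By Lemma \ref{lem:local} ii), $\|h_j\|_{W^{1,1}(\X)}\le a_j+a_{j+1}+b_j$. So $h:=\sum_jh_j$ belongs to $W^{1,1}(\X)$, and it extends $u$ because $a_j\to0$. Using Lemma \ref{lem:local} ii) once more,
\[
\|h\|_{W^{1,1}(\X)}=a_0+\int_S(|h|+\rho_h)\dd\mm\le a_0+\sum_jb_j\le\Big(1+\frac\theta t\Big)a_0+\frac\eta t.
\]
Since $\eta>0$ and $\theta>\kappa(t)-1$ are arbitrary, the proof is complete.
\end{proof}

\begin{proposition}\label{prop:W11w}
Let $C\ge1$ and $0\le\theta<1$. Suppose that every $\chi_F\in BV(\Omega)$ has an extension $v\in BV(\X)$ with
\[
\|v\|_{BV(\X)}\le C\|\chi_F\|_{BV(\Omega)},\qquad I_v^s(\X)\le\theta\|\chi_F\|_{BV(\Omega)}.
\]
Then $\Omega$ is a $W^{1,1}_w$-extension set. For every $t>0$ with $\theta+Ct<1$, its best constant is at most
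\[
K_0:=\frac{C+\theta/t}{1-\theta-Ct}.
\]
\end{proposition}

\begin{proof}
Fix $M>K_1>K_0$. For $u\in BV(\Omega)$ define the subadditive functional
\[
q_0(u):=\inf\big\{\|v\|_{BV(\X)}+M|Dv|^s(S):\ v\in BV(\X)\text{ extends }u\big\}.
\]
Let $K$ be the least constant such that $q_0(\chi_F)\le K\|\chi_F\|_{BV(\Omega)}$ for all $\chi_F\in BV(\Omega)$. By hypothesis, $K\le(1+M)C<\infty$.

\emph{Step 1.} We show that $q_0(u)\le K\|u\|_{BV(\Omega)}$ for all $u\in BV(\Omega)$. The singular mass is not lower semicontinuous, so we approximate it. For $\delta>0$ put
\[
\Phi_\delta(v):=\|v\|_{BV(\X)}+M\sup\big\{|Dv|(U):\ U\subset B(S,\delta)\text{ open},\ \mm(U)<\delta\big\}.
\]
By (B1), (B2) and Fatou's lemma, $\Phi_\delta$ satisfies the hypotheses of Lemma \ref{lem:coarea}. Let $q_\delta$ be the corresponding infimum over extensions.

As $\delta\downarrow0$, the supremum decreases to $|Dv|^s(S)$. Indeed, every null subset of $S$ lies in an admissible $U$, by outer regularity of $\mm$. Conversely, for admissible $U$,
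\[
|Dv|(U)\le|Dv|^s(S)+|Dv|\big(\Omega\cap B(S,\delta)\big)+(|Dv|-|Dv|^s)(U),
\]
and the last two terms tend to zero uniformly in $U$. It follows that $q_\delta\downarrow q_0$ pointwise.

Since $q_\delta(\chi_F)\le(1+M)C\|\chi_F\|_{BV(\Omega)}$, we may pass to the limit in Lemma \ref{lem:coarea} ii) by dominated convergence. With (B3) this gives
\[
q_0(u)\le\int_0^\infty\big(q_0(\chi_{\{u>s\}})+q_0(\chi_{\{u<-s\}})\big)\dd s\le K\|u\|_{BV(\Omega)}.
\]

\emph{Step 2.} We show that $K\le K_0$. Let $v$ extend $\chi_F$ as in the hypothesis, and write $a:=\|\chi_F\|_{BV(\Omega)}$. Let $N\subset S$ be a Borel $\mm$-null set carrying $|Dv|^s\res S$. By \eqref{eq:basic},
\[
|Dv|_t(N)\le t|Dv|(N)+I_v(N)\le t|Dv|(N)+\theta a\le(Ct+\theta)a.
\]
Lemma \ref{lem:remove} with $A=\Omega$ gives $g\in BV(\X)$ with $|Dg|^s(S)=0$ and
\[
\|g\|_{BV(\X)}\le(C+\theta/t)a+\eta,\qquad\|\chi_F-g\|_{BV(\Omega)}\le(Ct+\theta)a+\eta.
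\]
By Step 1,
\[
q_0(\chi_F)\le q_0(g|_\Omega)+q_0(\chi_F-g|_\Omega)\le(C+\theta/t)a+K(Ct+\theta)a+(1+K)\eta.
\]
Thus $K\le C+\theta/t+K(Ct+\theta)$. As $K$ is finite, $K\le K_0$.

\emph{Step 3.} Let $0\ne u\in BV(\Omega)$. By Steps 1 and 2, $u$ has an extension $v$ with
\[
\|v\|_{BV(\X)}+M|Dv|^s(S)<K_1\|u\|_{BV(\Omega)}.
\]
Apply Lemma \ref{lem:remove} with $1$ in place of $t$, a null set $N\subset S$ carrying $|Dv|^s\res S$, and small $\eta$. We get $g\in BV(\X)$ with
\[
|Dg|\res S\ll\mm,\qquad\|g\|_{BV(\X)}\le K_1\|u\|_{BV(\Omega)},\qquad\|u-g\|_{BV(\Omega)}\le\frac{K_1}M\|u\|_{BV(\Omega)}.
\]
Repeat this with $u-g|_\Omega$ in place of $u$, and so on. The sum $h$ of the resulting functions extends $u$. It satisfies $|Dh|\res S\ll\mm$ by (B2), and
\[
\|h\|_{BV(\X)}\le\frac{K_1}{1-K_1/M}\|u\|_{BV(\Omega)}.
\]
If $u\in W^{1,1}_w(\Omega)$, then $h\in W^{1,1}_w(\X)$. Letting $M\to\infty$ and then $K_1\downarrow K_0$ gives the bound on the best constant.
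\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
The extension in the hypothesis satisfies $\|\chi_E\|_{BV(S)}\le(C-1)\|\chi_F\|_{BV(\Omega)}$. Hence \eqref{eq:basic} gives
\begin{equation}\label{eq:kappa}
\kappa(t)\le1+t(C-1)+\theta\qquad\text{for all }0<t\le1.
\end{equation}
The right-hand side is less than $2$ for small $t$, so Proposition \ref{prop:W11} applies. The second statement is contained in Proposition \ref{prop:W11w}. Sharpness is shown in Example \ref{ex:circle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:necessary} and Remark \ref{rem:levels}, $(W^{1,1})\Rightarrow(\text{0-BV})\Rightarrow(\text{0-Per})$, and the best constants do not increase. If (0-Per) holds with constant $C$, then \eqref{eq:kappa} holds with $\theta=0$. Proposition \ref{prop:W11} with small $t$ then gives $C_\Omega\le C$.

By Proposition \ref{prop:necessary}, $(W^{1,1}_w)$ implies (ac-BV) and (ac-Per) with no increase of the best constant. If either of these holds with constant $C$, then Proposition \ref{prop:W11w} applies with $\theta=0$. Letting $t\to0$ shows that the best $W^{1,1}_w$-extension constant is at most $C$.
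\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Theorem \ref{thm:main} and \eqref{eq:kappa} give $\kappa(t)\le1+t(C_\Omega-1)$. If $\kappa(t)\ge2$, both sides of the formula therefore equal $2$. If $\kappa(t)<2$, Proposition \ref{prop:W11} gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:strong}]
By Remark \ref{rem:levels} and Theorem \ref{thm:main},
\[
(\text{s-BV})\Rightarrow(\text{s-Per})\Rightarrow(\text{0-Per})\Rightarrow(W^{1,1})\Rightarrow(W^{1,1}_w),
\]
and the best constants do not increase. Assume $(W^{1,1})$, and take $v$ and $\tilde v$ as in \eqref{eq:onS}. A test plan of $(\X,\sfd,\mm\res S)$ is a test plan of $(\X,\sfd,\mm)$ concentrated on curves in $S$. By hypothesis, $|D(\tilde v\circ\gamma)|(\gamma^{-1}(\partial\Omega))=0$ almost everywhere for each such plan. Theorem \ref{thm:ADM} in $(\X,\sfd,\mm\res S)$ gives $|D\tilde v|_S(\partial\Omega)=0$. As $I_{\tilde v}=0$, we get $|Dv|(\partial\Omega)=0$. So (s-BV) holds with every constant larger than $C_\Omega$.

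If $\mm(\partial\Omega)=0$, the extensions in Proposition \ref{prop:necessary} i) are strong. This proves the last statement.
\end{proof}

\subsection{Closed sets}

Here $A$ is closed, and $\mm_t$ and $\kappa(t)$ refer to $A$.

\begin{proposition}\label{prop:closed}
If $A$ is a $W^{1,1}$-extension set with constant $C$, then $\kappa(t)\le1+Ct$ for all $0<t\le1$. If $\kappa(t)<2$ for some $t$, then $A$ is a $W^{1,1}_w$-extension set. In particular, every closed $W^{1,1}$-extension set is a $W^{1,1}_w$-extension set.
\end{proposition}

\begin{proof}
Let $\chi_F\in BV(A)$. By the definition of the variation and by truncation, there are locally Lipschitz $u_n\colon\X\to[0,1]$ with $u_n\to\chi_F$ a.e.\ on $A$ and
\[
a_n:=\int_A(u_n+\lip u_n)\dd\mm\to\|\chi_F\|_{BV(A)}.
\]
Let $v_n\in W^{1,1}(\X)$ extend $u_n|_A$ with norm at most $Ca_n$. For almost every curve, $v_n\circ\gamma$ and $u_n\circ\gamma$ agree a.e.\ on $\gamma^{-1}(A)$, and so do their derivatives. Hence $\rho_{v_n}\le\lip u_n$ a.e.\ on $A$. The measures $\mm$ and $\mm_t$ have the same test plans, so Lemma \ref{lem:local} iii) for $\mm_t$ gives
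\[
\|v_n\|_t\le\int(|v_n|+\rho_{v_n})\dd\mm_t\le(1+Ct)a_n.
\]
The first claim follows from Lemma \ref{lem:coarea} i) and Remark \ref{rem:levels}.

For the second claim let $\kappa(t)-1<\theta<1$ and $0\neq u\in W^{1,1}_w(A)$. By Corollary \ref{cor:kappa}, $u$ has an extension $v$ with $\|v\|_t<(1+\theta)\|u\|_{BV(A)}$. Let $N$ be a Borel null set carrying $|Dv|^s$. Since $|Du|_A\le|Dv|_t$ and $|Du|_A(N)=0$,
\[
|Dv|_t(N)\le\|v\|_t-\|u\|_{BV(A)}<\theta\|u\|_{BV(A)}.
\]
Lemma \ref{lem:remove} gives $g\in W^{1,1}_w(\X)$ with $\|u-g\|_{BV(A)}\le\theta\|u\|_{BV(A)}$ and $\|g\|_{BV(\X)}\le3t^{-1}\|u\|_{BV(A)}$. The error $u-g|_A$ again belongs to $W^{1,1}_w(A)$. Iterating and summing, we obtain an extension in $W^{1,1}_w(\X)$ with constant $3/(t(1-\theta))$.
\end{proof}

\subsection{Examples}

The first example shows that the thresholds are sharp. It also separates the two lines of Theorem \ref{thm:main}, and in this respect it is a one-dimensional version of the slit in \cite[Section 4.3]{CKR}.

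\begin{example}\label{ex:circle}
Let $\X=\mathbb R/2\mathbb Z$, $\Omega=\X\setminus\{0\}$ and $\mm=\mathcal L^1+a\delta_0$ with $a\ge0$. Each $u\in BV(\Omega)$ has one-sided limits $u(0\pm)$. Comparing them with the means of $u$ over the two halves of the circle gives
\[
|u(0+)|+|u(0-)|\le\|u\|_{BV(\Omega)}.
\]

If $a=0$, the only extension of $u$ is $u$ itself, and $I_u=|u(0+)-u(0-)|\,\delta_0$. So the inequalities in Theorem \ref{thm:threshold} hold with $C=2$ and $\theta=1$, and $\kappa(t)\le2$ for all $t$. However, the function $u(x)=x$ on $(0,2)$ has no extension in $W^{1,1}_w(\X)$. Thus $\Omega$ has neither Sobolev extension property.

If $a>0$, approximating functions must also converge at the point $0$. The extension $v$ with $v(0)=c$ therefore has
\[
I_v=\big(|u(0+)-c|+|u(0-)-c|\big)\delta_0\ll\mm.
\]
Taking $c=0$ gives (ac-Per). On the other hand, every extension $E$ of $F=(0,1)$ has $I_E=\delta_0$. So $\Omega$ is a $W^{1,1}_w$-extension set but not a $W^{1,1}$-extension set.
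\end{example}

The definition \eqref{eq:interface} is symmetric in the set and its complement, so (0-Per) and (ac-Per) make sense for closed sets. They are then no longer necessary for Sobolev extendability.

\begin{example}\label{ex:closed}
Glue two copies $A$ and $A'$ of $[-1,1]$ at the points $0$ and $\pm2^{-j}$, $j\ge0$. Equip the resulting compact space $\X$ with the length distance and the length measure. The projection $p\colon\X\to[-1,1]$ is $1$-Lipschitz. For $u\in C^1([-1,1])$ we get $\|u\circ p\|_{W^{1,1}(\X)}\le2\|u\|_{W^{1,1}(-1,1)}$. By density, $A$ is an extension set for both $W^{1,1}$ and $W^{1,1}_w$.

Let $E$ be a set of finite perimeter that extends $F=(0,1]\subset A$. Choosing one of the two copies over each dyadic interval gives an arc isometric to $[-1,1]$. By (B4), $\chi_E$ has bounded variation along every such arc. In particular, on $A'$ it is a.e.\ constant on some interval $(0,\varepsilon)$. This constant is $1$, since otherwise $\chi_E$ would jump infinitely often along an arc that alternates between $A$ and $A'$. In the same way $\chi_E=0$ on some interval $(-\varepsilon,0)$ of $A'$. By (B4),
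\[
|D\chi_E|(\{0\})\ge|D\chi_E|_A(\{0\})+|D\chi_E|_{A'}(\{0\})=|D\chi_E|_A(\{0\})+1.
\]
Thus $I_E$ charges the null set $\{0\}$, and both (0-Per) and (ac-Per) fail for $A$.
\end{example}

\end{document}
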